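# A short proof of the overflow bound in Katona's theorem, with the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that any two members of a family of subsets of $[n]$ have union of size at most $2d$. Frankl and Wang showed that at most $\binom{n-2}{d-1}$ members have size greater than $d$, provided that $n\ge 6d$ (in the journal version, $n\ge 8d$). We give a short, self-contained proof by induction and double counting. It works for all $n\ge 4d-1$, which is the optimal range.

## 1. Introduction

A family $\mathcal F$ of subsets of $[n]=\{1,\dots,n\}$ is *$u$-union* if $|F\cup F'|\le u$ for all $F,F'\in\mathcal F$, including $F=F'$. Katona [6] proved that, for $n>2d$, the sets of size at most $d$ form a largest $2d$-union family. Frankl and Wang [5] call the number of members of size greater than $d$ the *overflow* of a $2d$-union family. We prove the following.

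**Theorem 1.** *Let $d\ge1$ and $n\ge 4d-1$. A $2d$-union family $\mathcal F\subseteq 2^{[n]}$ has at most $\binom{n-2}{d-1}$ members of size greater than $d$.*

The $(d+1)$-sets containing $\{1,2\}$ attain the bound.

**Previous results.** The bound is the main theorem of [5]. It is stated for $n\ge 6d$ in the arXiv version (Theorem 1.7) and for $n\ge 8d$ in the journal version. Frankl and Wang also give an example showing that it fails below $4d-1$. I know of no other proof and no better range.

Their proof encodes sets as lattice walks and applies the reflection principle. It uses the exact Erdős–Ko–Rado theorem for $2$-intersecting families [7] and Frankl's universal bound for $t$-intersecting families. It then runs a case analysis with several numerical estimates of binomial coefficients.

**What is new.** The proof in Section 2 uses none of these tools and no external theorem. After shifting, we delete the points $1$ and $2$. We then show that the large sets of the remaining family exclude enough $(d-1)$-sets to pay for themselves. The new ingredient is Lemma 3, which counts the excluded sets for all sizes at once.

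The proof also settles the remaining range $4d-1\le n<6d$. Section 3, which is not needed for Theorem 1, shows that the same lemma improves the ranges of three other bounds in [5].

**Credit.** Shifting is due to Erdős, Ko and Rado [1], and Lemma 2 is a standard kind of observation about shifted families (see [3]). For $k$-uniform families with $\ell\le k$, Lemma 3 follows from Katona's intersecting shadow theorem [6]. Charging the members outside a star to the missing members of the star is the idea of Frankl and Füredi's proof [4] of the Erdős–Ko–Rado theorem.

## 2. The proof

Write $A+x=A\cup\{x\}$ and $A-x=A\setminus\{x\}$. Throughout, $X$ is a finite set of integers. A family $\mathcal H\subseteq 2^X$ is *shifted* if $H-j+i\in\mathcal H$ whenever $H\in\mathcal H$, $j\in H$, $i\in X\setminus H$ and $i<j$.

Every $u$-union family can be turned into a shifted $u$-union family with the same number of members of each size. We recall the standard argument. Fix $i<j$, and replace each member $H$ that contains $j$ but not $i$ by $H'=H-j+i$, unless $H'$ is already a member. A union can grow only if it involves a replaced set $H$ and an unreplaced set $G$ that contains $j$ but not $i$. In that case $G'$ was a member, so $|H'\cup G|=|H\cup G'|\le u$. Each replacement lowers the sum of all elements of all members, so repeating the operation ends in a shifted family.

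**Lemma 2.** *Let $\mathcal H\subseteq2^X$ be shifted and $u$-union, with all members of size greater than $u/2$. Let $x=\min X$. Then $\{H-x:H\in\mathcal H\}$ is a shifted $(u-1)$-union family on $X-x$.*

*Proof.* It is clearly shifted. Let $G,H\in\mathcal H$. If $x\in G\cup H$, then $|(G\cup H)-x|\le u-1$. Otherwise pick $y\in G\cap H$, which exists because $|G|+|H|>u$. Then $G-y+x\in\mathcal H$, and its union with $H$ is $(G\cup H)+x$. So $|G\cup H|\le u-1$. ∎

Given a $u$-union family $\mathcal H\subseteq 2^X$, call a set $B\subseteq X$ *blocked* if $|B\cup H|>u$ for some $H\in\mathcal H$. A blocked set is not a member of $\mathcal H$. Let $h_i$ be the number of members of size $i$, and let $b_i$ be the number of blocked sets of size $i$.

Fix an integer $c\ge2$. For Theorem 1 we need only $c=3$. Put
$$
w_k=w_k(\mathcal H)=h_k+(c-1)h_{k+1}+(c-1)^2h_{k+2}+\cdots .
$$

**Lemma 3.** *Let $k,\ell\ge0$ be integers with $\ell\le k+1$, and put $u=k+\ell-1$. If $m=|X|\ge k+c\ell$ and $\mathcal H\subseteq2^X$ is shifted and $u$-union, then*
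$$
b_\ell\ge c\,w_k .
$$

*Proof.* We use induction on $m+\ell$. If $\ell=0$, then all members have size at most $k-1$, so $w_k=0$.

**Case 1: $1\le\ell\le k$.** Discard the members of size less than $k$. This keeps $\mathcal H$ shifted, does not change $w_k$, and does not increase $b_\ell$. Let $x=\min X$. Since $k>u/2$, Lemma 2 shows that the two shifted families
$$
\mathcal H_0=\{H: x\notin H\in\mathcal H\},\qquad \mathcal H_1=\{H-x: x\in H\in\mathcal H\}
$$
on $X-x$ are $(u-1)$-union. We apply the induction hypothesis to each.

- For $\mathcal H_0$, use the parameters $(k,\ell-1)$. We get at least $c\,w_k(\mathcal H_0)$ sets $B\subseteq X-x$ of size $\ell-1$ whose union with some member of $\mathcal H_0$ has size at least $u$. For each of them, $B+x$ is blocked by $\mathcal H$.
- For $\mathcal H_1$, use the parameters $(k-1,\ell)$. We get at least $c\,w_{k-1}(\mathcal H_1)$ sets $B\subseteq X-x$ of size $\ell$ whose union with some member of $\mathcal H_1$ has size at least $u$. Each of them is blocked by $\mathcal H$.

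The blocked sets of the first kind contain $x$, and those of the second kind do not. Hence $b_\ell\ge c\,w_k(\mathcal H_0)+c\,w_{k-1}(\mathcal H_1)=c\,w_k$.

**Case 2: $\ell=k+1$, so $u=2k$.** Consider the pairs $(A,x)$ in which $A$ is a $k$-subset of $X$ and $x\in X\setminus A$. Call such a pair

- *good* if $A\notin\mathcal H$ and $A+x$ is blocked;
- *bad* if $A\in\mathcal H$ and $A+x$ is not blocked.

Let $\gamma$ and $\beta$ be the numbers of good and bad pairs. There are $(k+1)b_{k+1}$ pairs with $A+x$ blocked, and $(m-k)h_k$ pairs with $A\in\mathcal H$. So
$$
(k+1)\,b_{k+1}=(m-k)\,h_k+\gamma-\beta. \tag{1}
$$

If $A$ itself is blocked, then every pair $(A,x)$ is good. The induction hypothesis, applied to the same family with the parameters $(k+1,k)$, gives $b_k\ge c\,w_{k+1}$. So
$$
\gamma\ge (m-k)\,c\,w_{k+1}. \tag{2}
$$

Now choose uniformly at random a point $x\in X$ and pairwise disjoint $k$-sets $A_0,\dots,A_c\subseteq X-x$. There is room, since $m\ge(c+1)k+1$. If one pair $(A_i,x)$ is bad, then the other $c$ pairs $(A_j,x)$ are good. Indeed, $|A_i\cup A_j\cup\{x\}|=2k+1>u$. Thus $A_j+x$ is blocked because $A_i\in\mathcal H$, and $A_j\notin\mathcal H$ because $A_i+x$ is not blocked. Each $(A_i,x)$ is uniformly distributed over all pairs, so taking expectations gives
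$$
\gamma\ge c\,\beta. \tag{3}
$$

By (3) and (2), we have $\gamma-\beta\ge\frac{c-1}{c}\gamma\ge(m-k)(c-1)w_{k+1}$. Therefore (1) gives
$$
(k+1)\,b_{k+1}\ge(m-k)\bigl(h_k+(c-1)w_{k+1}\bigr)=(m-k)\,w_k .
$$
Since $m-k\ge c(k+1)$, we get $b_{k+1}\ge c\,w_k$. ∎

**Proof of Theorem 1.** We may assume that $\mathcal F$ is shifted and that all its members have size at least $d+1$. Apply Lemma 2 with $u=2d$, and then again with $u=2d-1$. The second application is valid because the sets still have size at least $d$. We find that
$$
\mathcal H=\{F\setminus\{1,2\}:F\in\mathcal F\}
$$
is a shifted $(2d-2)$-union family on $X=\{3,\dots,n\}$. Its members have size at least $d-1$.

A member of $\mathcal H$ of size $d-1$ comes from one member of $\mathcal F$. A member of size $d$ comes from at most three, and a larger member from at most four. Lemma 3 applies with $c=3$, $k=d$ and $\ell=d-1$, because $n-2\ge d+3(d-1)$. Hence
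$$
|\mathcal F|\le h_{d-1}+3h_d+4\sum_{i>d}h_i\le h_{d-1}+3w_d\le h_{d-1}+b_{d-1}\le\binom{n-2}{d-1}.
$$
The last step holds because no set is both a member and blocked. ∎

## 3. Sharpness and further consequences

Theorem 1 is the case $t=2$, $k=d+1$ of the next result. In particular, its second assertion shows that the bound in Theorem 1 fails whenever $d\ge2$ and $d+2\le n\le 4d-2$.

**Theorem 4.** *Let $k\ge t\ge1$ and put $n_0=(t+2)(k-t+1)-1$. If $n\ge n_0$, then every $(2k-t)$-union family $\mathcal F\subseteq2^{[n]}$ has at most $\binom{n-t}{k-t}$ members of size at least $k$. This bound fails whenever $t<k<n<n_0$.*

*Proof.* Put $e=k-t$. Assume that $\mathcal F$ is shifted and that all its members have size at least $k$. After the first $s<t$ points have been deleted, the sizes are at least $k-s>(2k-t-s)/2$. So Lemma 2 applies $t$ times, and $\mathcal H=\{F\setminus[t]:F\in\mathcal F\}$ is a shifted $2e$-union family on $n-t$ points.

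If $F\setminus[t]$ has size $e+j$, then $j\ge0$ and $F$ omits at most $j$ elements of $[t]$. For $j=0$ this determines $F$ from $F\setminus[t]$. For $j\ge1$ it leaves at most $1+t^j\le(t+1)t^{j-1}$ choices. Lemma 3 applies with $c=t+1$ and parameters $(e+1,e)$, since $n-t\ge(e+1)+(t+1)e$. Hence
$$
|\mathcal F|\le h_e+c\,w_{e+1}\le h_e+b_e\le\binom{n-t}{e}.
$$

For the second assertion, let $\mathcal S$ be the family of $k$-sets containing $[t]$, and let
$$
\mathcal D=\{D\subseteq[n]:|D|\ge k,\ |D\setminus[t+2]|\le e-1\}.
$$
For $t=2$ this is the example in [5]. The family $\mathcal D$ is $(2k-t)$-union.

A member of $\mathcal D\setminus\mathcal S$ has exactly $e-1$ elements outside $[t+2]$. It contains either all of $[t+2]$, or all of it except one element of $[t]$. A member of $\mathcal S\setminus\mathcal D$ consists of $[t]$ and $e$ elements outside $[t+2]$. Thus
$$
|\mathcal D|-|\mathcal S|=(t+1)\binom{n-t-2}{e-1}-\binom{n-t-2}{e}=\frac{n_0-n}{e}\binom{n-t-2}{e-1},
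$$
which is positive for $t<k<n<n_0$. ∎

We record four consequences. Theorem numbers refer to the arXiv version of [5].

1. By the case $t=1$, a $(2r+1)$-union family has at most $\binom{n-1}{r}$ members of size greater than $r$ when $n\ge3r+2$. This inequality appears in [5, Theorem 1.10] for $n>4r$.

2. By the case $t=3$, a $(2d+1)$-union family has at most $\binom{n-3}{d-1}$ members of size at least $d+2$ when $n\ge5d-1$. This is [5, Proposition 4.1], stated there for $n\ge9d$. Frankl and Wang deduce their odd overflow theorem from it and a known diversity bound.

3. Let $\mathcal H\subseteq 2^{[n]}$ be $2r$-union, with $n\ge3r+1$. Shift it, and apply Lemma 3 with $c=2$ and parameters $(r+1,r)$. This gives
$$
h_r+2\sum_{i>r}h_i\le\binom nr .
$$
So $\mathcal H$ has at most $\binom nr$ members of size at least $r$, with equality only if these members are exactly the $r$-sets. This is [5, Theorem 1.9], stated there for $n\ge3.5r+1$.

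4. A $k$-uniform $t$-intersecting family $\mathcal F$ is $(2k-t)$-union. For such a family, the number of choices for $F$ in the proof of Theorem 4 is at most $\binom tj\le t(t-1)^{j-1}$ when $t\ge 2$ and $j\ge1$. We may therefore take $c=t$, and obtain $|\mathcal F|\le\binom{n-t}{k-t}$ for $n\ge(t+1)(k-t+1)$. So for $t\ge2$ the exact Erdős–Ko–Rado bound of Frankl [2] and Wilson [7], which is an input to the proof in [5], also follows from Lemmas 2 and 3.
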